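# Where the blessing of dimensionality ends: cross-validated bandwidth selection on spheres of fixed and growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chacón, García-Portugués, and Meilán-Vila (2026) showed that, on a sphere of fixed dimension $d$, the least-squares cross-validation bandwidth has an asymptotically normal relative error of order $n^{-d/(2d+8)}$. We prove this limit theorem for the global minimizer of the criterion, assuming two weak derivatives of the density instead of four continuous ones. For the von Mises–Fisher kernel, we then obtain the limit law when $d$ diverges with $n$. For von Mises–Fisher data of fixed concentration, the result covers every diverging $d=o(n^{2/3})$, and beyond this range no selector is uniformly consistent. The rate $n^{-1/2}$ is attained exactly when $d\asymp\log n$. For larger dimensions the rate deteriorates, and in an intermediate range the asymptotic variance is half of what a second-moment calculation predicts.

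## 1 Introduction

The accuracy of a kernel density estimator depends mainly on its bandwidth. Least-squares cross-validation (CV), due to Rudemo (1982) and Bowman (1984), chooses the bandwidth without a model or a pilot estimate, and it is asymptotically optimal in loss for bounded Euclidean densities (Stone, 1984).

The selected bandwidth itself converges slowly. On the line, its relative error is asymptotically normal and of order $n^{-1/10}$ (Hall and Marron, 1987; Scott and Terrell, 1987; Park and Marron, 1990). Jones (1992) observed that in $\mathbb R^d$ the order becomes $n^{-d/(2d+8)}$, which approaches the $n^{-1/2}$ bound of Hall and Marron (1991). These results keep $d$ fixed. Biroli and Mézard (2024) studied the density estimator with $d$ proportional to $\log n$ and deterministic bandwidths, and related its pointwise fluctuations to the random energy model. Zavatone-Veth and Pehlevan (2024) made a similar connection for kernel regression.

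On the sphere $\mathbb S^d$, CV was introduced by Hall, Watson, and Cabrera (1987), and its limit law for $d=1$ is due to Tsuruta and Sagae (2020). The work closest to ours is Chacón, García-Portugués, and Meilán-Vila (2026), henceforth CGM. Their Theorem 3.2 gives asymptotic normality at the rate $n^{-d/(2d+8)}$, relative to the minimizer of the mean integrated squared error (MISE). It assumes a fixed $d$ and a $C^4$ density, and it rests on a consistency result for a search restricted to bandwidths of order $n^{-1/(d+4)}$. By letting $d$ grow in the limiting variance, CGM arrive at the approximation $8/\{(e\kappa)^2n\}$ for von Mises–Fisher (vMF) data with concentration $\kappa$. We know of no limit theorem for the CV bandwidth in which $d$ grows with $n$, on the sphere or in Euclidean space.

This paper provides one. Specifically:

- (*i*) for fixed $d$, we prove the limit law of CGM for the unrestricted minimizer and every bounded non-uniform density with square integrable Laplacian;
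- (*ii*) for the vMF kernel, we derive the limit law when $d\to\infty$, under smoothness and signal conditions whose constants do not depend on $d$;
- (*iii*) for vMF data, we give the exact variance in every regime $d=o(n^{2/3})$, which locates the best dimension at the scale $\log n$;
- (*iv*) we show that the range $d=o(n^{2/3})$ cannot be enlarged by any selector.

Section 2 expresses the MISE through spherical harmonics. Section 3 states the results, and Section 4 discusses their scope. The proofs are in Appendix A and rely on the auxiliary results in Appendix B.

## 2 Preliminaries

### 2.1 Kernel density estimation

Let $X_1,\dots,X_n$ be an iid sample from a density $f$ with respect to the surface measure $\sigma_d$ on $\mathbb S^d$, and let $\omega_d:=\sigma_d(\mathbb S^d)$. For a kernel $L\ge0$, the estimator is
$$
\hat f(x;h):=\frac1n\sum_{i=1}^nL_h(x,X_i),\qquad L_h(x,y):=c(h)L\Big(\frac{1-x^\top y}{h^2}\Big),
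$$
where $c(h)$ makes $L_h(x,\cdot)$ a density. The value $h=\infty$ corresponds to the uniform estimate. The vMF kernel is $L(s)=e^{-s}$.

To compare dimensions we use the uniform law $\bar\sigma:=\sigma_d/\omega_d$, and set $g:=\omega_df$ and $k_h:=\omega_dL_h$. Norms, inner products, and convolutions on the sphere refer to $\bar\sigma$. The notation $R(\cdot)$ is kept for the integral of the square with respect to $\sigma_d$ or Lebesgue measure.

### 2.2 Mean integrated squared error

We recall some standard facts (Dai and Xu, 2013, Chapters 1–2). The spherical harmonics of degree $\ell$ form a space of dimension $N_\ell\le\binom{d+\ell}{\ell}$, on which the Laplacian $\Delta$ has eigenvalue $-\Lambda_\ell$, with $\Lambda_\ell:=\ell(\ell+d-1)$. The Gegenbauer polynomial $P_\ell$ normalized by $P_\ell(1)=1$ satisfies $|P_\ell|\le1$ and $|P_\ell'|\le P_\ell'(1)=\Lambda_\ell/d$ on $[-1,1]$. A kernel $H$ that depends only on $x^\top y$ acts on degree $\ell$ as multiplication by $H_\ell:=\int H(x,y)P_\ell(x^\top y)\,\bar\sigma(\mathrm dy)$, and $\|H\|^2:=\|H(x,\cdot)\|^2=\sum_\ell N_\ell H_\ell^2$.

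Let $\lambda_\ell$ be the eigenvalues of $k_h$. Let $\theta_\ell$ be the squared norm of the degree-$\ell$ component of $g$, so that $\theta_0=1$, and put $\theta:=\|g-1\|^2$. Then
$$
\omega_d\,\mathrm{MISE}=M+Q,\qquad M:=\frac Vn+B,\tag{1}
$$
where
$$
V:=\|k_h\|^2,\qquad B:=\sum_{\ell\ge1}\theta_\ell(1-\lambda_\ell)^2,\qquad Q:=-\frac1n\sum_{\ell\ge0}\theta_\ell\lambda_\ell^2 .
$$
We write $h_{\rm MISE}$ for any global minimizer of the MISE on $(0,\infty]$.

## 3 Cross-validation bandwidth selector

With $K_h:=k_h*k_h-2k_h$, the criterion studied by CGM is given by
$$
\omega_d\,\mathrm{CV}(h)=\frac{V}{n}+\binom n2^{-1}\sum_{i<j}K_h(X_i,X_j).
$$
Throughout, $\hat h_{\rm CV}$ is any global minimizer on $(0,\infty]$. In both theorems below, it exists and is finite with probability tending to one, and $h_{\rm MISE}$ exists and is finite for large $n$.

### 3.1 Convergence rate in fixed dimension

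We make the following assumptions.

**A1.** The density $f$ is bounded and non-uniform, and $\Delta f\in L^2$ in the weak sense, that is, $\sum_\ell\Lambda_\ell^2\theta_\ell<\infty$.

**A2.** The kernel $L$ is $C^2$ on $[0,\infty)$, $L(0)>0$, and $|s^jL^{(j)}(s)|\le C(1+s)^{-d/2-2}$ for $j=0,1,2$.

Let $W$ be the density on $\mathbb R^d$ proportional to $L(|z|^2/2)$. Put $\mu_2:=\int z_1^2W(z)\,\mathrm dz$ and $\rho(z):=z^\top\nabla(W*W-2W)(z)$.

**Theorem 3.1.** *Let $d\ge1$ be fixed. Under A1–A2,*
$$
n^{d/(2d+8)}\,\frac{\hat h_{\rm CV}-h_{\rm MISE}}{h_{\rm MISE}}\xrightarrow{d}\mathcal N\bigg(0,\ \frac{2R(\rho)R(f)}{(d+4)^2\big[\mu_2^{2d}R(\Delta f)^d\{dR(W)\}^{d+8}\big]^{1/(d+4)}}\bigg).
$$

This is the limit law of CGM, with the variance written in the Euclidean form of their Section 3.3. The search is now unrestricted, and $f$ need not be continuous when $d\ge4$. In A2, a pointwise tail bound replaces their moment conditions. It holds for the vMF kernel and for all compactly supported $C^2$ kernels. Two derivatives of $f$ were already known to suffice on the line (Hall and Marron, 1987).

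### 3.2 Convergence rate in growing dimension

From now on, $L$ is the vMF kernel, $d=d_n\to\infty$, and $f$ may depend on $n$. We assume the following.

**A3.** There is a constant $C_0$ such that $\|g\|_\infty\le C_0$ and $\|\Delta g\|\le C_0\,d\,\|g-1\|$ for all $n$.

**A4.** $n\sum_{\ell\ge1}\theta_\ell\,d^{-\ell/2}\to\infty$.

Every $g$ satisfies $\|\Delta g\|\ge d\|g-1\|$, so A3 measures roughness on its natural scale. Assumption A4 keeps the density far enough from uniformity. Neither requires symmetry or a non-zero mean. For example, the antipodal four-component mixture in Section 4.2 of CGM has $\theta_1=0$ and $\theta_2\asymp d^{-2}$. By the bound (16) below, it satisfies A3–A4 when $d=o(n^{1/3})$.

Put $t:=h^{-2}$ and $\nu:=(d-1)/2$. Then $k_h=p_t$, where
$$
p_t(x,y):=e^{t x^\top y-\phi(t)},\qquad \phi(t):=\log\{\Gamma(\nu+1)(2/t)^\nu\mathcal I_\nu(t)\},
$$
and $\mathcal I_\nu$ is the modified Bessel function. Define
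$$
\begin{gathered}
v:=\log V=\phi(2t)-2\phi(t),\qquad b:=tv'(t),\qquad G:=\langle g,p_{2t}*g\rangle,\\
\tau^2:=t^2\phi''(2t),\qquad \zeta:=\frac{\log n+\phi(2t)/2-t\phi'(2t)}{\tau}.
\end{gathered}
$$
Let $\Phi$ be the standard normal distribution function.

**Theorem 3.2.** *Under A3–A4,*
$$
\frac1{s_n}\,\frac{\hat h_{\rm CV}-h_{\rm MISE}}{h_{\rm MISE}}\xrightarrow{d}\mathcal N(0,1),\qquad s_n^2:=\frac{G\,\Phi(\zeta)}{2Vb^2}\bigg|_{t=h_{\rm MISE}^{-2}}.
$$
*Moreover, at $t=h_{\rm MISE}^{-2}$ we have $V\to\infty$, $b\to\infty$, $1\le G\le C_0$, and $\Phi(\zeta)\ge1/2$ for large $n$. In particular, $s_n\to0$.*

The factor $\Phi(\zeta)$ has no counterpart in fixed dimension. The error of $\hat h_{\rm CV}$ is driven by a sum of the exponentials $e^{tX_i^\top X_j}$. A fraction $1-\Phi(\zeta)$ of its variance comes from pairs so close that the sample is unlikely to contain any, and this fraction is absent from the limit law. For independent summands, the same mechanism halves the variance at a critical temperature of the random energy model (Bovier, Kurkova, and Löwe, 2002; Ben Arous, Bogachev, and Molchanov, 2005). We borrow the truncation idea from those papers. Here, MISE minimization itself places $t$ at the critical point for a whole range of dimensions.

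### 3.3 Von Mises–Fisher distribution

For $z>0$, let $r:=(1+z^2)^{1/2}$ and
$$
\chi(z):=r-1-\log\frac{1+r}2,\qquad a(z):=\chi'(z)=\frac{r-1}z,\qquad\eta(z):=\chi(2z)-2\chi(z).
$$
The function $\eta$ is an increasing bijection of $(0,\infty)$, with $z\eta'(z)=(1+4z^2)^{1/2}-2r+1$. Define
$$
\Psi(z):=\frac{r}{2a(z)\{1-a(z)\}\,z\eta'(z)}.
$$

**Corollary 3.1.** *Let $f$ be a vMF density with fixed concentration $\kappa>0$. If $d\to\infty$ and $d=o(n^{2/3})$, then Theorem 3.2 applies, and:*

*(a) if $d/\log n\to0$, then $s_n^2\sim\dfrac{8}{(e\kappa)^2}\,n^{-d/(d+4)}$;*

*(b) if $d/\log n\to c\in(0,\infty)$, then $s_n^2\sim\dfrac{\Psi(z_c)}{\kappa^2n}$, where $\eta(z_c)=2/c$;*

*(c) if $d/\log n\to\infty$, then, with $y_n:=\log(n/d^{3/2})$,*
$$
s_n^2\sim\frac{1}{8\kappa^2n}\Big(\frac d{y_n}\Big)^{3/2}\Phi\bigg(\frac{3\log d}{2y_n^{1/2}}+\frac{5y_n^{3/2}}{2d}\bigg).
$$

Thus $ns_n^2$ diverges in (a) and (c), and the rate is $n^{-1/2}$ exactly when $d\asymp\log n$. The function $\Psi$ diverges at $0$ and at $\infty$. Evaluating it numerically gives a minimum of about $6.47$ at $z\approx1.38$, which corresponds to
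$$
d\approx4.4\log n,\qquad s_n^2\approx\frac{6.47}{\kappa^2n}.
$$
Part (a) confirms the constant $8/(e\kappa)^2\approx1.08/\kappa^2$ of CGM, but in a regime where $n^{-d/(d+4)}$ cannot be replaced by $n^{-1}$. The smallest attainable variance is about six times their approximation.

In (c), the last factor tends to $1/2$ when $(\log n)^{3/2}\ll d$ and $\log d\ll(\log n)^{1/2}$, for instance when $d\asymp(\log n)^2$. For $d\asymp n^\alpha$ with $0<\alpha<2/3$, it tends to one, and $s_n\asymp n^{-1/2+3\alpha/4}(\log n)^{-3/4}$.

A vMF density with fixed $\kappa$ has $\theta\asymp1/d$. Densities that stay away from uniformity give a faster rate.

**Corollary 3.2.** *Assume A3, $d/\log n\to c\in(0,\infty)$, and $\log\theta=o(d)$. Then A4 holds and $s_n^2\asymp(nd\theta)^{-1}$.*

For example, $g(x)=1+\frac12\sin(d^{1/2}x_1)$ satisfies $\|\Delta g\|\le d$ and $\theta\asymp1$. The relative error then has exact order $(n\log n)^{-1/2}$.

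The last result shows that the range in Corollary 3.1 is sharp. The scale is the detection threshold for uniformity found by Cutting, Paindaveine, and Verdebout (2017), and the proof uses their device of averaging the likelihood over the mean direction.

**Proposition 3.1.** *Let $\kappa>0$ be fixed and $n=O(d^{3/2})$. There is $\epsilon>0$ such that, for all large $n$ and every bandwidth selector $\hat h$,*
$$
\max_{\kappa'\in\{\kappa,2\kappa\}}\ \sup_{\mu\in\mathbb S^d}\ \mathbb P_{\mathrm{vMF}(\mu,\kappa')}\big\{|\log(\hat h/h_{\rm MISE})|>\epsilon\big\}\ge\epsilon .
$$

## 4 Discussion

For vMF data of fixed concentration, the rate of CV improves with the dimension up to $d\asymp\log n$ and worsens afterwards. The selector nevertheless stays consistent and asymptotically normal throughout the range in which uniformly consistent selection is possible.

The results have three limitations. Theorem 3.1 needs $L(0)>0$ and a tail bound on $L''$, which CGM do not impose. Theorem 3.2 is specific to the vMF kernel. Finally, A3 excludes vMF concentrations that diverge with $d$.

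## Appendix A. Proofs of the main results

For a symmetric kernel $H$ and independent $X,X'\sim f$, let
$$
\bar H(x,y):=H(x,y)-\mathbb EH(x,X)-\mathbb EH(X,y)+\mathbb EH(X,X').
$$
Since $K_h*g=(I-k_h)^2g-g$, Hoeffding's decomposition gives
$$
\omega_d\,\mathrm{CV}=M+J+U+(\text{a random term free of }h),\tag{2}
$$
where
$$
J:=\frac2n\sum_i\big[\{(I-k_h)^2g\}(X_i)-\mathbb E\{(I-k_h)^2g\}(X_i)\big],\qquad U:=\binom n2^{-1}\sum_{i<j}\bar K_h(X_i,X_j).
$$
Discarding the last term of (2) is the augmentation of Scott and Terrell (1987). If $\partial$ denotes differentiation in any smooth parametrization of the bandwidth, then
$$
\mathbb E(\partial J)^2\le\frac{4\|g\|_\infty}n\sum_{\ell}\theta_\ell\{\partial(1-\lambda_\ell)^2\}^2,\qquad\mathbb E(\partial^jU)^2\le\frac{4\|g\|_\infty^2}{n^2}\|\partial^jK_h\|^2.\tag{3}
$$

### Proof of Theorem 3.1

Let $D:=h\,\partial/\partial h$, and let $j\in\{0,1,2\}$.

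*Step 1: kernels.* Let $\vartheta$ be the geodesic distance from $x$ to $y$, so that $1-x^\top y\ge2\vartheta^2/\pi^2$. The operator $D$ acts on $L(s)$, with $s=(1-x^\top y)/h^2$, as $-2s\,\mathrm d/\mathrm ds$. In normal coordinates $y=\exp_x(hz)$, dominated convergence and integration by parts give $h^{-d}D^j\{1/c(h)\}\to d^j\int L(|z|^2/2)\,\mathrm dz$ as $h\to0$. By A2 and Leibniz's rule,
$$
|D^jL_h(x,y)|\le Ch^{-d}(1+\vartheta/h)^{-d-4}\quad(h\le1),\qquad h^dD^jL_h(x,\exp_x(hz))\to\mathcal E^jW(z),\tag{4}
$$
where $\mathcal E:=-d-z^\top\nabla$.

A convolution of two kernels that obey the bound in (4) obeys it too, because every intermediate point is at distance at least $\vartheta/2$ from $x$ or from $y$. By dominated convergence, (4) therefore also holds for $k_h*k_h/\omega_d$ and $K_h/\omega_d$, with $W$ replaced by $W*W$ and $\mathcal W:=W*W-2W$, respectively.

Integration by parts gives $\int\mathcal W\rho=-dR(\mathcal W)/2$, so $R(\mathcal E\mathcal W)=R(\rho)$. This is positive, since $\mathcal W\neq0$ vanishes at infinity. As $V=(k_h*k_h)(x,x)$, we obtain, for $h\to0$,
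$$
D^jV\sim(-d)^j\omega_dR(W)h^{-d},\qquad\|DK_h\|^2\sim\omega_dR(\rho)h^{-d},\qquad\|D^2K_h\|^2=O(h^{-d}).\tag{5}
$$
For $h\ge1$, continuity and $L(0)>0$ keep $1/c(h)$ away from zero. Hence $\sup|Dk_h|\le Ch^{-2}$ there.

*Step 2: bias.* We have $1-\lambda_\ell=\int k_h(1-P_\ell)\,\mathrm d\bar\sigma$ and $0\le1-P_\ell(\xi)\le\min\{2,\Lambda_\ell(1-\xi)/d\}$. Also, $\int|z|^2\mathcal E^jW=2^jd\mu_2$. Thus (4) yields
$$
|D^j(1-\lambda_\ell)|\le C\min(1,h^2\Lambda_\ell)\quad(h\le1),\qquad h^{-2}D^j(1-\lambda_\ell)\to2^{j-1}\mu_2\Lambda_\ell .
$$
By A1 and dominated convergence in $\ell$, as $h\to0$,
$$
D^jB\sim4^{j-1}\omega_d\mu_2^2R(\Delta f)h^4,\qquad\sum_\ell\theta_\ell\{D(1-\lambda_\ell)^2\}^2=o(h^4).\tag{6}
$$
For $\ell\ge1$, the function $1-\lambda_\ell$ is continuous and positive on $(0,\infty]$. Since $f$ is non-uniform, it follows that $B\ge c\min(h^4,1)$ for all $h$.

*Step 3: localization.* By (5)–(6), $DM$ has a zero $h_*$ with
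$$
h_*\sim\{dR(W)/(n\mu_2^2R(\Delta f))\}^{1/(d+4)}.
$$
Put $u:=\log(h/h_*)$ and $\Gamma_n:=d(d+4)V(h_*)/n\asymp h_*^4$. We apply Lemma B.1 with
$$
m:=M/\Gamma_n,\qquad w:=(J+U)/\Gamma_n,\qquad\delta_n:=h_*^{d/2},
$$
and with $\gamma(u):=e^{-du}$ for $u\le0$ and $\gamma(u):=\min(e^{4u},h_*^{-4})$ for $u\ge0$.

By (5)–(6), $m$ and $m''$ converge locally uniformly to $(e^{-du}+de^{4u}/4)/\{d(d+4)\}$ and its second derivative. This limit has its unique minimum at zero, with second derivative one. In addition, $m\ge c\gamma$ everywhere. These facts give conditions (a) and (b).

By (3), (5), and (6), we have $\mathbb E|w'(u)|\le C\delta_n(e^{-du/2}+e^{2u})$ when $h\le1$. When $h\ge1$, we have $\mathbb E|w'|/\gamma\le Cn^{-1/2}h^{-2}$. So $\int\mathbb E|w'|/\gamma=O(\delta_n+n^{-1/2})$, which is (c).

For bounded $u$, (3) and (5)–(6) give $\mathbb E|DJ|/\Gamma_n=o(\delta_n)$ and $\mathbb E|D^2U|/\Gamma_n=O(\delta_n)$. This proves (d).

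The lemma also applies to the deterministic perturbation $w=Q/\Gamma_n$, because $|DQ|\le Cn^{-1}\min(h^2,h^{-2})$. It then gives $\log(h_{\rm MISE}/h_*)=o(\delta_n)$. Consequently,
$$
\log(\hat h_{\rm CV}/h_{\rm MISE})=-DU(h_*)/\Gamma_n+o_{\mathbb P}(\delta_n).
$$

*Step 4: normality.* Take $T:=DK_h/(n\|DK_h\|)$ at $h=h_*$. By Step 1,
$$
\sup|T|\le Cn^{-1}h_*^{-d/2}\to0,\qquad n\sup_x\mathbb E|T(x,X)|\le Ch_*^{d/2}\to0,\qquad n^2\sup_x\mathbb ET(x,X)^2\le\|g\|_\infty .
$$
The probability kernel $n^2T^2$ concentrates on the diagonal, so each of its eigenvalues tends to one. Hence $n^2\mathbb ET^2\to\|g\|^2=\omega_dR(f)$. By Lemma B.2, $DU(h_*)/\Gamma_n$ is asymptotically centered normal with variance
$$
\frac{2\|DK_{h_*}\|^2\|g\|^2}{n^2\Gamma_n^2}\sim\frac{2R(\rho)R(f)\,h_*^d}{(d+4)^2\{dR(W)\}^2}.
$$
Substituting the expression for $h_*$ completes the proof. ∎

### Proof of Theorem 3.2

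From here on, $D:=t\,\partial/\partial t$, $S:=-DB$, and $\alpha_t:=\min(1,t/d)$. Constants do not depend on $n$, $d$, or $t$. The idea is to use $v=\log V$ as the parameter, which removes the dimension from the local problem.

*Step 1: the deterministic criterion.* We have $DM=Vb/n-S$. Lemmas B.3 and B.4 give $b\asymp dt^2/(d^2+t^2)$ and $|D\log(b/S)|\le C_1$, where we may take $C_1\ge1$. Choose a constant $C_2$ such that $b\ge4C_1$ for $t\ge t_0:=C_2d^{1/2}$ and large $d$. On this range, $F:=\log\{Vb/(nS)\}$ satisfies $DF\ge3b/4$, so it increases to infinity.

At any fixed multiple of $d^{1/2}$, both $V$ and $b$ are bounded, whereas $nS\to\infty$ by A4 and Lemma B.4(c). Therefore $F$ has a unique zero $t_*>t_0$, and $t_*/d^{1/2}\to\infty$. Using stars for values at $t_*$, we get $b_*\to\infty$ and $V_*\to\infty$.

Put $u:=v-v_*\in(-v_*,\infty)$, $m:=nM/V_*$, and $\beta:=nS/(bV_*)$. Primes on these functions denote derivatives in $u$. Since $\mathrm du=b\,\mathrm dt/t$,
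$$
m'=e^u-\beta,\qquad\beta(0)=1,\qquad|(\log\beta)'|\le C_1/b,\qquad|b'|\le C.\tag{7}
$$
Hence $b/b_*\to1$ uniformly on bounded sets of $u$, and condition (a) of Lemma B.1 holds.

Define $\gamma(u):=e^u$ for $u\ge0$ and $\gamma(u):=1+\int_u^0\beta$ for $u<0$. Let $u_0:=u(t_0)$, which tends to $-\infty$. For $u\ge u_0$ we have $|(\log\beta)'|\le1/4$, and so
$$
m(u)-m(0)\ge\int_0^u(e^s-e^{s/4})\,\mathrm ds.
$$
For $u<u_0$, the inequality $m'\le e^u$ gives $m(u)\ge m(u_0)-e^{u_0}$. For every $u<0$, we also have $m(u)-m(0)\ge\gamma(u)-2$. These three bounds give condition (b).

*Step 2: the perturbations.* Take $\delta_n:=V_*^{-1/2}$. We check (c) and (d) separately for the functions $w_J,w_U,w_Q$ obtained by multiplying $J,U,Q$ by $n/V_*$. Since $b\ge1$ for $t\ge d$,
$$
\int_0^{t_*}\alpha_t\,\frac{\mathrm dt}t\le1+v_*.\tag{8}
$$

For $J$, (3) and Lemma B.4(a) give $\mathbb E(DJ)^2\le CS\alpha_t/n$. Thus
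$$
\mathbb E|w_J'|\le C\{\beta\alpha_t/(V_*b)\}^{1/2}.
$$
This is $o(\delta_n)$ for bounded $u$, and at most $C\delta_ne^{u/8}$ for $u\ge0$. For $u<0$, the Cauchy–Schwarz inequality, (8), and $\int_{u<0}\beta/\gamma^2\le1$ give
$$
\int_{u<0}\mathbb E|w_J'|/\gamma\le C\{(1+v_*)/V_*\}^{1/2}\to0 .
$$

For $Q$, Lemma B.4(a) gives $|w_Q'|\le C\alpha_t/(V_*b)$. So (c) follows from (8), and $w_Q'=o(\delta_n)$ for bounded $u$.

For $U$, note that $p_t^2=Vp_{2t}$. Let $\mathbb E_{2t}$ and $\mathbb P_{2t}$ refer to the law of $\xi:=x^\top y$ when $y$ has density $p_{2t}(x,\cdot)$. Under this law, $\Xi:=t\xi-t\phi'(2t)$ is centered and has variance $\tau^2\asymp b$. Its fourth cumulant is $O(b)$, by Lemma B.3. Direct differentiation gives
$$
Dp_t=(b/2+\Xi)p_t,\qquad D^2p_t=\{(b/2+\Xi)^2+b/2+\Xi-t^2\phi''(t)\}p_t .
$$
Consequently,
$$
\|Dp_t-bp_t/2\|^2\le CVb,\qquad\|Dp_t\|^2\le CV(b+b^2),\tag{9}
$$
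and $\|D^2p_t\|\le CV^{1/2}b^2$ for $t\ge t_0$.

The eigenvalues of $K$ are $(1-\lambda_\ell)^2-1$, and $|D\lambda_\ell|\le C$. Therefore $\|DK\|\le2\|Dp_t\|$ and $\|D^2K\|\le C(\|Dp_t\|+\|D^2p_t\|)$. Since $\partial_u=b^{-1}D$ and $|Db|\le Cb$, (3) gives
$$
\mathbb E|w_U'|+\mathbb E|w_U''|\le C\delta_ne^{u/2},\qquad u\ge u_0 .
$$
For $t\le t_0$, (9) gives $\|DK\|\le Ctd^{-1/2}$, so $\int_{u<u_0}\mathbb E|w_U'|\le C/V_*$. Conditions (c) and (d) follow.

Apply Lemma B.1 first with $w_Q$ and then with $w_J+w_U$. The minimizers of the MISE and of CV satisfy $u_{\rm MISE}=o(\delta_n)$ and
$$
\hat u-u_{\rm MISE}=-w_U'(u_{\rm MISE})+o_{\mathbb P}(\delta_n).
$$
In the rest of the proof, everything is evaluated at $t=h_{\rm MISE}^{-2}$. By (7),
$$
V\sim V_*,\qquad Vb\sim nS,\qquad\log\frac{\hat h_{\rm CV}}{h_{\rm MISE}}=-\frac{\hat u-u_{\rm MISE}}{2b}\{1+o_{\mathbb P}(1)\}.\tag{10}
$$

*Step 3: reduction to a sum of exponentials.* We have $\partial_uK=2b^{-1}(p_t*Dp_t-Dp_t)$, and $\|p_t*Dp_t\|\le CV^{1/2}$ because $|D\lambda_\ell|\le C$. Together with (9), this gives $\|\partial_uK+p_t\|^2\le CV/b=o(V)$. Let $Y:=p_t/(nV^{1/2})$. The variance bound used in (3) then yields
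$$
V^{1/2}(\hat u-u_{\rm MISE})=\frac{2n}{n-1}\sum_{i<j}\bar Y(X_i,X_j)+o_{\mathbb P}(1).\tag{11}
$$
Observe that
$$
n^2Y^2=p_{2t},\qquad\log Y=\Xi-\tau\zeta.\tag{12}
$$
By Lemma B.3(a) and $\tau^2\asymp b\to\infty$, for every fixed real $y$,
$$
\log\mathbb E_{2t}e^{y\Xi/\tau}=\phi(2t+yt/\tau)-\phi(2t)-yt\phi'(2t)/\tau=y^2/2+O(1/\tau).
$$
So the distribution function of $\Xi/\tau$ converges uniformly to $\Phi$. As $\tau\to\infty$, the probability that $\log Y$ lies in any fixed bounded interval tends to zero. Hence
$$
\mathbb P_{2t}(Y\le1)=\Phi(\zeta)+o(1),\qquad\mathbb E_{2t}\min(Y,1/Y)\to0.\tag{13}
$$
With $\psi$ as in Lemma B.3(c), (10) gives
$$
\tau\zeta=\log n-v+\psi/2=\log(b/S)+\psi/2+o(1).\tag{14}
$$
Since $S\le C$, $b\to\infty$, and $\psi\ge-C/d$, we have $\zeta>0$ for large $n$. Also, $G=\sum_{\ell\ge0}\theta_\ell\lambda_\ell(2t)$ lies between $1$ and $\|g\|^2\le C_0$.

*Step 4: truncation.* Let $T:=Y1_{\{Y\le1\}}$. By (12)–(13),
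$$
n^2\mathbb E(Y-T)\le C_0\,\mathbb E_{2t}[Y^{-1}1_{\{Y>1\}}]\to0 .
$$
So replacing $\bar Y$ by $\bar T$ changes the sum in (11) by a term that vanishes in $L^1$. Similarly,
$$
n^2\mathbb ET^4\le C_0\,\mathbb E_{2t}[Y^21_{\{Y\le1\}}]\to0,\qquad n^2\sup_x\mathbb ET(x,X)^2\le C_0,\qquad n\sup_x\mathbb ET(x,X)\le C_0V^{-1/2}.
$$
Finally,
$$
n^2\mathbb ET^2=\sum_{\ell\ge0}\theta_\ell\,\mathbb E_{2t}[P_\ell(\xi)1_{\{Y\le1\}}].
$$
Under $\mathbb P_{2t}$, the variable $\xi$ has variance $\phi''(2t)\le C/d$. So $P_\ell(\xi)$ has mean $\lambda_\ell(2t)$ and standard deviation at most $C\Lambda_\ell d^{-3/2}$. By A3, $\sum_\ell\theta_\ell\Lambda_\ell\le\|\Delta g\|\|g-1\|\le Cd$. Therefore
$$
n^2\mathbb ET^2=G\,\mathbb P_{2t}(Y\le1)+O(d^{-1/2})=G\Phi(\zeta)+o(1).
$$
Lemma B.2 shows that (11), divided by $\{2G\Phi(\zeta)\}^{1/2}$, is asymptotically standard normal. The theorem follows from (10). ∎

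### Proofs of Corollaries 3.1 and 3.2

Let $z:=t/\nu$ at $t=h_{\rm MISE}^{-2}$. Whenever Theorem 3.2 applies, (10) gives
$$
s_n^2\sim\frac{G\,\Phi(\zeta)}{2nSb}.\tag{15}
$$

*Corollary 3.2.* With $\ell_0$ as in the proof of Lemma B.4, the expression in A4 is at least $cn\theta d^{-\ell_0/2}$, which diverges. When $t/\nu$ stays in a compact subset of $(0,\infty)$, we have $S\asymp\theta$ and $b\asymp d$, and therefore $F=\nu\eta(t/\nu)-\log n+o(d)$. Since $F$ is increasing and $F\to0$ at $t=h_{\rm MISE}^{-2}$, we get $z\to z_c$. Now apply (15).

*Corollary 3.1.* Here $g=p_\kappa(\cdot,\mu)\le e^\kappa$. The product formula (19) and Lemma B.3(a) give $\lambda_\ell(\kappa)\le\prod_{j<\ell}\kappa/(d+1+2j)$. Hence
$$
\theta_\ell=N_\ell\lambda_\ell(\kappa)^2\le(\kappa^2/d)^\ell/\ell!,\qquad\theta_1\sim\kappa^2/d.\tag{16}
$$
As $\Lambda_\ell\le d\ell^2$, A3 holds and $G\to1$. Moreover, A4 is equivalent to $d=o(n^{2/3})$.

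By Lemma B.4(b), $\varsigma_\ell\le C\ell^4\varsigma_1$. Thus, uniformly in $t$,
$$
S\sim\frac{\kappa^2}d\,\varsigma_1,\qquad\varsigma_1=2\{1-\phi'(t)\}\,t\phi''(t)\sim\frac{2a(1-a)}r,\tag{17}
$$
where $a$ and $r$ are evaluated at $t/\nu$. Lemma B.3(b) and (15) now give
$$
s_n^2\sim\Phi(\zeta)\Psi(z)/(\kappa^2n).
$$
Since $b/S\asymp d^2z(1+z)$, the relation $Vb\sim nS$ becomes
$$
\nu\eta(z)+\log z+\tfrac32\log(1+z)=\log(n/d^2)+O(1).\tag{18}
$$
The left-hand side increases with $z$. Hence $z\to\infty$, $z\to z_c$, and $z\to0$ in cases (a), (b), and (c), respectively. In the first two cases, $\psi\ge cd$ and $\tau\le Cd^{1/2}$, so $\zeta\to\infty$ by (14). This proves (b).

In case (a), use $\eta(z)=\log(ez/4)+o(1)$ and $\Psi(z)\sim z^2/2$. Equation (18) reads $\frac{d+4}2\log(ez/4)=\log n+o(d)$. So $z\sim(4/e)n^{2/(d+4)}$, and (a) follows.

In case (c), use $\eta(z)\sim z^2/2$ and $\Psi(z)\sim z^{-3}$. The quantity $y:=\nu z^2/2\sim t^2/d$ diverges, and (18) reads $y\{1+o(1)\}=y_n+O(1)$. Thus $z^2\sim4y_n/d$. It follows that
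$$
\tau^2\sim y_n,\qquad\log(b/S)=\tfrac32\log d+\tfrac12\log y_n+O(1),\qquad\psi=\{5+o(1)\}y_n^2/d+O(1/d).
$$
By (14), $\zeta=\{1+o(1)\}\zeta_0+o(1)$, where $\zeta_0>0$ is the argument of $\Phi$ in the statement. Hence $\Phi(\zeta)\sim\Phi(\zeta_0)$. ∎

### Proof of Proposition 3.1

*The two optimal bandwidths are separated.* Relations (16)–(17) do not use A4. Since $DV=2\sum_\ell N_\ell\lambda_\ell D\lambda_\ell$, we have, uniformly in $t$,
$$
|DQ|\le n^{-1}Vb\max_{\ell\ge1}\theta_\ell=o(Vb/n).
$$
Near $t=0$, $S$ has order $t$ and $Vb$ has order $t^2$, so the MISE initially decreases in $t$. It diverges as $t\to\infty$. Every minimizer is therefore a stationary point, and satisfies
$$
Vb/\varsigma_1=\{1+o(1)\}\,n\kappa'^2/d .
$$
The left-hand side is at least $c\min(t,d)$, and the right-hand side is $O(d^{1/2})$. So $t=O(d^{1/2})$, and on this range $|D\log(Vb/\varsigma_1)|\le C$. The values of $\log(Vb/\varsigma_1)$ for $\kappa'=\kappa$ and $\kappa'=2\kappa$ differ by $\log4+o(1)$. Hence the two values of $\log h_{\rm MISE}$ differ by at least a constant $c_1>0$.

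*The two models overlap.* Average the law of the sample over a uniform $\mu$. The likelihood ratio with respect to uniform sampling is
$$
\mathcal R_\kappa=\exp\Big\{\phi\Big(\kappa\Big|\sum_iX_i\Big|\Big)-n\phi(\kappa)\Big\}.
$$
By (20), the function $y\mapsto\phi(y^{1/2})$ is concave, vanishes at zero, and has slope in $[0,1/(2d+2)]$. Its tangent at $2\kappa^2$ gives $\phi(\kappa(2+2\xi)^{1/2})-2\phi(\kappa)\le c_2\xi$ on $[-1,1]$, for some $0\le c_2\le\kappa^2/(d+1)$. Let $\xi$ be the inner product of two independent uniform directions. Under uniform sampling,
$$
\mathbb E\mathcal R_\kappa^2=\mathbb E\exp\big[n\{\phi(\kappa(2+2\xi)^{1/2})-2\phi(\kappa)\}\big]\le e^{\phi(nc_2)}\le\exp\frac{n^2\kappa^4}{2(d+1)^3}\le C.
$$
The same argument applies to $2\kappa$.

By the Paley–Zygmund inequality, the events $\{\mathcal R_\kappa\ge1/2\}$ and $\{\mathcal R_{2\kappa}\ge1/2\}$ each have probability at least $1/(4C)$. They are nested, since both ratios increase with $|\sum_iX_i|$. Thus $\mathbb E\min(\mathcal R_\kappa,\mathcal R_{2\kappa})\ge1/(8C)$.

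No value of $\log\hat h$ is within $c_1/3$ of both targets. The two averaged probabilities of missing by more than $c_1/3$ therefore sum to at least $1/(8C)$. Take $\epsilon:=\min\{c_1/3,1/(16C)\}$. ∎

## Appendix B. Auxiliary results

The first lemma is a version of the quadratic approximation argument for minimizers (see Pollard, 1985), with a global localization step added.

**Lemma B.1.** *Let $m$ be deterministic and $C^2$, and let $w$ be random and $C^1$, on an open interval containing $[-1,1]$. Let $\gamma\ge1$ be nonincreasing to the left of zero and nondecreasing to its right. All these objects may depend on $n$. Let $0<\delta_n\to0$, and assume:*

*(a) $m'(0)=0$, and $m''(u_n)\to1$ whenever $u_n\to0$;*

*(b) for each $\epsilon>0$ there is $c_\epsilon>0$ such that $m(u)-m(0)\ge c_\epsilon\gamma(u)$ for all $|u|\ge\epsilon$ and large $n$;*

*(c) $\int\mathbb E|w'|/\gamma\to0$;*

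*(d) $w'(0)=O_{\mathbb P}(\delta_n)$, and $\mathbb E|w'(u_n)-w'(0)|=o(\delta_n)$ whenever $u_n\to0$.*

*Then, with probability tending to one, $m+w$ attains its infimum, and its limits inferior at the endpoints are strictly larger. Every minimizer satisfies $\hat u=-w'(0)+o_{\mathbb P}(\delta_n)$.*

*Proof.* By the monotonicity of $\gamma$,
$$
\sup_u|w(u)-w(0)|/\gamma(u)\le\int|w'|/\gamma=o_{\mathbb P}(1).
$$
So, with probability tending to one, $m+w$ exceeds its value at zero by at least $c_\epsilon/2$ on $\{|u|\ge\epsilon\}$. This proves the first claim. It also gives a deterministic $\epsilon_n\to0$, which we may take with $\delta_n=o(\epsilon_n)$, such that all minimizers lie in $[-\epsilon_n,\epsilon_n]$ with probability tending to one. Next,
$$
\sup_{|u|\le\epsilon_n}\frac{|w(u)-w(0)-uw'(0)|}{\delta_n^2+u^2}\le\int_{-\epsilon_n}^{\epsilon_n}\frac{|w'(s)-w'(0)|}{\delta_n^2+s^2}\,\mathrm ds,
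$$
and the right-hand side has expectation $o(1)$ by (d). Let $\tilde u:=-w'(0)$. By (a), uniformly on this interval,
$$
(m+w)(u)-(m+w)(0)=\tfrac12(u-\tilde u)^2-\tfrac12\tilde u^2+o_{\mathbb P}(1)(\delta_n^2+u^2).
$$
Comparing $\hat u$ with $\tilde u$ gives $(\hat u-\tilde u)^2\le o_{\mathbb P}(1)\{\delta_n^2+(\hat u-\tilde u)^2\}$. ∎

**Lemma B.2.** *Let $T$ be a bounded symmetric kernel, with $T$ and the law of $X$ depending on $n$. Suppose that*
$$
n^2\sup_x\mathbb ET(x,X)^2=O(1),\qquad n\sup_x\mathbb E|T(x,X)|\to0,\qquad n^2\mathbb ET^4\to0,
$$
*and that $\Sigma^2:=n^2\mathbb ET^2/2$ is bounded away from zero. Then $\Sigma^{-1}\sum_{i<j}\bar T(X_i,X_j)\xrightarrow{d}\mathcal N(0,1)$.*

*Proof.* Since $\sup|\bar T-T|=o(1/n)$, the kernel $\bar T$ satisfies the same conditions, and the sum has variance $\Sigma^2+o(1)$.

We use the theorem of de Jong (1987). It states that a standardized sum of degenerate pairwise terms in independent variables is asymptotically normal if its fourth moment tends to 3 and the largest share of the variance involving a single index tends to zero. Here that share is $2/n$.

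In the fourth moment, only multigraphs without a vertex of degree one contribute. Write $\bar T_{ij}:=\bar T(X_i,X_j)$.

- Two disjoint double edges contribute $3\Sigma^4+o(1)$.
- Quadruple edges contribute $O(n^2\mathbb E\bar T^4)=o(1)$.
- Two adjacent double edges, and triangles with a doubled edge, contribute $O(n^3\mathbb E\bar T_{12}^2\bar T_{13}^2)=O(1/n)$. For triangles we use $2|\bar T_{13}\bar T_{23}|\le\bar T_{13}^2+\bar T_{23}^2$.
- Four-cycles contribute $O(n^4\|\bar T\|_{\rm op}^2\mathbb E\bar T^2)=o(1)$, since Schur's test bounds the operator norm by $\sup_x\mathbb E|\bar T(x,X)|=o(1/n)$. ∎

In the last two lemmas, $D=t\,\partial/\partial t$ and $z=t/\nu$. The estimates are uniform in $t>0$ and in $d$ larger than an absolute constant. We use the Funk–Hecke formula for the vMF kernel,
$$
\lambda_\ell(t)=\frac{\mathcal I_{\nu+\ell}(t)}{\mathcal I_\nu(t)}=\prod_{j=0}^{\ell-1}A_{d+2j}(t),\tag{19}
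$$
where $A_d$ denotes $\phi'$ in dimension $d$.

**Lemma B.3.** *Let $q:=dt^2/(d^2+t^2)$.*

*(a) $\phi'(t)=\chi'(z)\{1+O(1/d)\}$, $\nu\phi''(t)=\chi''(z)\{1+O(1/d)\}$, and $\phi'(t)\le t/(d+1)$. Moreover, $t^2\phi''(t)\asymp q$ and $t^j|\phi^{(j)}(t)|\le Cq$ for $j=3,4$.*

*(b) $b=\nu z\eta'(z)\{1+O(1/d)\}\asymp q\asymp\tau^2$, $|Db|\le Cb$, and $v=\nu\eta(z)+\frac12\log(1+z)+O(1)$.*

*(c) The function $\psi(t):=3\phi(2t)-4\phi(t)-2t\phi'(2t)$ equals $\nu\psi_0(z)\{1+O(1/d)\}+O(1/d)$, where $\psi_0$ is positive and increasing, and $\psi_0(z)\sim5z^4/8$ as $z\to0$.*

*Proof.* We use two classical formulas. The first (DLMF, §10.21) is
$$
\phi(t)=\sum_{k\ge1}\log(1+t^2/j_{\nu,k}^2),\qquad\sum_{k\ge1}j_{\nu,k}^{-2}=\frac1{2(d+1)},\qquad j_{\nu,k}>\nu,\tag{20}
$$
where the $j_{\nu,k}$ are the positive zeros of the Bessel function of order $\nu$. The second is Debye's expansion (DLMF, (10.41.3) and §10.41(iii)). Combined with Stirling's formula, it gives
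$$
\phi(\nu z)=\nu\chi(z)-\tfrac14\log(1+z^2)+\Omega(z),\tag{21}
$$
where $\Omega$ is holomorphic and uniformly $O(1/\nu)$ in $|\arg z|<\pi/4$. By Cauchy's estimates, $z^j\Omega^{(j)}(z)=O(1/\nu)$ for $z>0$ and each fixed $j$.

(a) We have $z\chi'=r-1$ and $z^2\chi''=1-1/r\asymp z^2/r^2$. The functions $z^j\chi^{(j)}$, for $j=3,4$, and $z^j\partial_z^j\log(1+z^2)$, for $1\le j\le4$, are all $O(z^2/r^2)$. If $t\ge d^{1/2}$, then also $1/\nu=O(z^2/r^2)$, and the estimates follow from (21).

If $t\le d^{1/2}$, then $t^2/j_{\nu,k}^2=O(1/d)$. Termwise differentiation of (20) shows that $t\phi'$ and $t^2\phi''$ both equal $t^2(d+1)^{-1}\{1+O(1/d)\}$, and that $t^j\phi^{(j)}=O(t^2/d)$. This agrees with the claims. The inequality for $\phi'$ follows from (20) for all $t$.

(b) Use (a), (21), and the identities $b=2t\int_t^{2t}\phi''$ and $Db=b+4t^2\phi''(2t)-2t^2\phi''(t)$.

(c) Apply to (21) the linear operation that defines $\psi$ from $\phi$. Applied to $\chi$, it gives a function $\psi_0$ with $\psi_0(0)=0$ and
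$$
\psi_0'(z)=4\int_z^{2z}\{\chi''(y)-\chi''(2z)\}\,\mathrm dy>0,
$$
because $\chi''=1/\{r(r+1)\}$ is decreasing. The operation annihilates $z^2$ and maps $z^4$ to $-20z^4$. Since $\chi=z^2/4-z^4/32+O(z^6)$, we get $\psi_0\sim5z^4/8$ at zero. At infinity, $\psi_0\sim\log z$. The image of $\log(1+z^2)$ is $O(z^4)$ at zero and $O(\log z)$ at infinity, so it is $O(\psi_0)$. ∎

**Lemma B.4.** *For $\ell\ge1$, let $\varsigma_\ell:=2(1-\lambda_\ell)D\lambda_\ell$, so that $S=\sum_{\ell\ge1}\theta_\ell\varsigma_\ell$.*

*(a) $0<\lambda_\ell<1$ and $0<\varsigma_\ell\le2D\lambda_\ell\le C\min(1,t/d)$.*

*(b) Fix $\ell_0\ge1$. With constants depending only on $\ell_0$,*
$$
\varsigma_\ell+|D\varsigma_\ell|\le C\begin{cases}(t/d)^{\min(\ell,\ell_0)},&t\le d,\\ \Lambda_\ell^2/t^2,&t\ge d.\end{cases}
$$
*For $\ell\le\ell_0$, $\varsigma_\ell$ has exactly the order of the right-hand side.*

*(c) Under A3, $|DS|\le CS$. Moreover, $S\asymp\sum_{\ell\ge1}\theta_\ell(t/d)^\ell$ for $t\le d$, and $S\asymp\theta(d/t)^2$ for $t\ge d$.*

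*Proof.* Lemma B.3(a) and $1-A_d=\int_t^\infty\phi''$ give
$$
A_d\asymp\frac t{d+t},\qquad1-A_d\asymp D\log A_d\asymp\frac d{d+t},\qquad|D^2\log A_d|\le C\,D\log A_d .
$$
Let $\varepsilon_\ell:=D\log\lambda_\ell$. By (19) and $\sum_{j<\ell}(d+2j)=\Lambda_\ell$,
$$
\varepsilon_\ell\asymp\sum_{j<\ell}\frac{d+2j}{d+2j+t}\le\min(\ell,\Lambda_\ell/t).
$$
The same product formula gives $|D\varepsilon_\ell|\le C\varepsilon_\ell$, $1-\lambda_\ell\le C\varepsilon_\ell$, and $\lambda_\ell\le e^{-c\varepsilon_\ell}$. For $t\le d$, each factor in (19) is at most $\min(t/d,1-c)$. As $D\lambda_\ell=\lambda_\ell\varepsilon_\ell$, part (a) follows.

Next,
$$
D\varsigma_\ell=-2\lambda_\ell^2\varepsilon_\ell^2+2(1-\lambda_\ell)\lambda_\ell(\varepsilon_\ell^2+D\varepsilon_\ell),
$$
so $\varsigma_\ell+|D\varsigma_\ell|\le C\lambda_\ell\varepsilon_\ell^2$. This gives the upper bounds in (b). For $\ell\le\ell_0$, we have $\lambda_\ell\asymp\{t/(d+t)\}^\ell$ and $1-\lambda_\ell\asymp\varepsilon_\ell\asymp d/(d+t)$, which gives the lower bounds.

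For (c), take $\ell_0\ge2C_0$. Since $\Lambda_\ell\ge\ell d$, A3 gives
$$
\sum_{\ell>\ell_0}\theta_\ell\le\frac{\|\Delta g\|^2}{\ell_0^2d^2}\le\frac\theta4 .
$$
For $t\le d$, the degrees above $\ell_0$ contribute at most $C\theta(t/d)^{\ell_0}$ to $S+|DS|$, and likewise to $\sum_\ell\theta_\ell(t/d)^\ell$. This is at most a constant times $\sum_{1\le\ell\le\ell_0}\theta_\ell(t/d)^\ell$, which by (b) is the order of the contribution of the remaining degrees to $S$. For $t\ge d$, part (b) and A3 give $S+|DS|\le C\|\Delta g\|^2/t^2\le C\theta(d/t)^2$. The degrees up to $\ell_0$ supply the matching lower bound. ∎

## References

Ben Arous, G., Bogachev, L. V., and Molchanov, S. A. (2005). Limit theorems for sums of random exponentials. *Probab. Theory Related Fields*, 132:579–612.

Biroli, G. and Mézard, M. (2024). Kernel density estimators in large dimensions. arXiv:2408.05807.

Bovier, A., Kurkova, I., and Löwe, M. (2002). Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.*, 30:605–651.

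Bowman, A. W. (1984). An alternative method of cross-validation for the smoothing of density estimates. *Biometrika*, 71:353–360.

Chacón, J. E., García-Portugués, E., and Meilán-Vila, A. (2026). Blessing of dimensionality in cross-validated bandwidth selection on the sphere. arXiv:2601.20442.

Cutting, C., Paindaveine, D., and Verdebout, T. (2017). Testing uniformity on high-dimensional spheres against monotone rotationally symmetric alternatives. *Ann. Statist.*, 45:1024–1058.

Dai, F. and Xu, Y. (2013). *Approximation Theory and Harmonic Analysis on Spheres and Balls*. Springer.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields*, 75:261–277.

DLMF. *NIST Digital Library of Mathematical Functions*, Chapter 10.

Hall, P. and Marron, J. S. (1987). Extent to which least-squares cross-validation minimises integrated square error in nonparametric density estimation. *Probab. Theory Related Fields*, 74:567–581.

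Hall, P. and Marron, J. S. (1991). Lower bounds for bandwidth selection in density estimation. *Probab. Theory Related Fields*, 90:149–173.

Hall, P., Watson, G. S., and Cabrera, J. (1987). Kernel density estimation with spherical data. *Biometrika*, 74:751–762.

Jones, M. C. (1992). Potential for automatic bandwidth choice in variations on kernel density estimation. *Statist. Probab. Lett.*, 13:351–356.

Park, B. U. and Marron, J. S. (1990). Comparison of data-driven bandwidth selectors. *J. Amer. Statist. Assoc.*, 85:66–72.

Pollard, D. (1985). New ways to prove central limit theorems. *Econometric Theory*, 1:295–313.

Rudemo, M. (1982). Empirical choice of histograms and kernel density estimators. *Scand. J. Statist.*, 9:65–78.

Scott, D. W. and Terrell, G. R. (1987). Biased and unbiased cross-validation in density estimation. *J. Amer. Statist. Assoc.*, 82:1131–1146.

Stone, C. J. (1984). An asymptotically optimal window selection rule for kernel density estimates. *Ann. Statist.*, 12:1285–1297.

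Tsuruta, Y. and Sagae, M. (2020). Theoretical properties of bandwidth selectors for kernel density estimation on the circle. *Ann. Inst. Statist. Math.*, 72:511–530.

Zavatone-Veth, J. A. and Pehlevan, C. (2024). Nadaraya–Watson kernel smoothing as a random energy model. arXiv:2408.03769.
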